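\documentclass[11pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem*{thm}{Main Theorem}
\newtheorem*{que}{Main Question}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\len}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Max}{Max^{\not\triangleleft}}
\DeclareMathOperator{\ins}{ins}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rist}{Rist}
\DeclareMathOperator{\rist}{rist}

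\begin{document}

\title{Branch groups with prescribed maximal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every countably based residually finite group $G$ is embedded into a branch group whose conjugacy classes of maximal subgroups of infinite index correspond bijectively to the non-normal maximal subgroups of~$G$. The embedding preserves finite generation and periodicity. In particular, for every prime $p$ we obtain a finitely generated branch $p$-group on the $p$-regular tree with $2^{\aleph_0}$ maximal subgroups. This answers questions of Petschick.
\end{abstract}

\maketitle

\section{Introduction}

Pervova~\cite{Per05} proved that the maximal subgroups of the first Grigorchuk group and of the periodic GGS groups have finite index. Bondarenko~\cite{Bon10} showed that this fails for some finitely generated branch groups. Francoeur and Garrido~\cite{FG18} found explicit maximal subgroups of infinite index in the non-periodic \v{S}uni\'c groups on the binary tree and classified them; there are countably many. Further examples are due to Garciarena and Petschick~\cite{GP24}, whose groups include periodic ones, and to Rajeev and Thillaisundaram~\cite{RT26}.

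The closest predecessor of this article is~\cite{Pet25}. There Petschick embeds every countably based residually-(finite perfect) group $G$ into a layered branch group~$\Gamma$, finitely generated if $G$ is, and constructs an injection from the set $\Max(G)$ of non-normal maximal subgroups of $G$ into the set of maximal subgroups of~$\Gamma$. He also sketches a variant for residually finite groups. This produces finitely generated branch groups with uncountably many maximal subgroups, as Grigorchuk had asked for, but only on trees of unbounded valency. Petschick asks whether a regular tree is possible, and whether his injection reaches all maximal subgroups of infinite index. Both problems lead to the following one.

\begin{que}
Can the maximal subgroups of infinite index of a branch group be prescribed exactly, and can this be done on a regular tree?
\end{que}

Call a group \emph{countably based residually finite} if it embeds into a product of countably many finite groups.

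\begin{thm}
Let $G$ be a countably based residually finite group. There are a branch group $\Gamma$, generated by a copy of $G$ and two further elements, and subgroups $\Delta(M)\leq\Gamma$ with $\Delta(M)\cap G=M$, such that $M\mapsto\Delta(M)$ induces a bijection from $\Max(G)$ onto the set of conjugacy classes of maximal subgroups of infinite index in~$\Gamma$. If $G$ is periodic, so is~$\Gamma$. Moreover:
\begin{enumerate}
\item If $G$ acts faithfully on some regular rooted tree, then $\Gamma$ can be chosen to be a branch group on a regular rooted tree.
\item If $G$ embeds into a product of countably many finite $p$-groups, then $\Gamma$ can be chosen to be a branch group on the $p$-regular rooted tree, and to be a $p$-group if $G$ is one.
\end{enumerate}
\end{thm}

Every subgroup of a branch group is countably based residually finite, so the hypothesis on $G$ cannot be weakened. The hypothesis in~(i) is necessary as well, and so is the one in~(ii) for $p=2$. The normal maximal subgroups of $G$ also extend to maximal subgroups of $\Gamma$, but to ones of finite index; see Proposition~\ref{prop:delta}.

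\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item For every prime $p$ there is a finitely generated branch $p$-group on the $p$-regular tree with $2^{\aleph_0}$ maximal subgroups.
\item For every $m\geq2$ there is a finitely generated branch group on the $m$-regular tree with $2^{\aleph_0}$ maximal subgroups. In fact, every finitely generated branch group is dense, in the congruence topology, in one with $2^{\aleph_0}$ maximal subgroups.
\item For every integer $n\geq3$ there is a finitely generated periodic branch group on a regular tree with exactly $n$ conjugacy classes of maximal subgroups of infinite index.
\end{enumerate}
\end{corollary}

Passman asked whether all maximal subgroups of a finitely generated residually finite $p$-group are normal~\cite[Problem~18.81]{Kou}. By~(i), this fails for every prime, even among branch groups.

The Main Theorem does not assert that $\Gamma$ is layered. The next result explains why.

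\begin{theorem}\label{thm:layered}
Every finitely generated perfect layered branch group has $2^{\aleph_0}$ maximal subgroups.
\end{theorem}

This applies to Neumann's self-similar group on the $6$-regular tree~\cite{Neu86}. It also applies to the group that~\cite{Pet25} attaches to $G=\Alt(5)$. Hence the injection of~\cite{Pet25} is in general not surjective, even up to conjugacy.

Several ideas are taken from earlier work. Placing $G$ along a ray is the method of Kionke and Schesler~\cite{KS24}, and the subgroups $\Delta(M)$ are modelled on those of~\cite{GP24,Pet25}. We describe them by germs, in the spirit of~\cite{JNS16,BHM24}. The main new step is the proof that there are no other maximal subgroups of infinite index. It uses Pervova's method of shortening words by taking sections, and a theorem of Francoeur~\cite{Fra20}. Some open problems close the article.

\section{Generalities on branch groups}

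\subsection*{General notation}
Groups act on the right, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The derived subgroup of $G$ is $G'$, and $0\in\N$.

\subsection*{Rooted trees}
A sequence $(X_n)_{n\in\N}$ of finite alphabets, each with at least two letters, defines a rooted tree $T$ whose $n$th layer consists of the words $z_0\dots z_{n-1}$ with $z_i\in X_i$. It is \emph{$m$-regular} if all alphabets have $m$ letters. The length of a vertex $v$ is $|v|$, and the rays through $v$ form the \emph{cone} of $v$, a basic open subset of the boundary~$\partial T$.

The \emph{section} $g|_v$ of $g\in\Aut(T)$ is defined by $(vw)g=(vg)(w\,g|_v)$, so that $(gh)|_v=g|_v\,h|_{vg}$. The \emph{projection} of a subgroup $H$ at $v$ is the group
\[
H_v=\{h|_v\mid h\in H,\ vh=v\}.
\]
One has $(H_v)_w=H_{vw}$ and $(H^g)_{vg}=(H_v)^{g|_v}$. We write $\ins_v(g)$ for the automorphism that has section $g$ at $v$ and fixes all rays outside the cone of~$v$.

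\subsection*{Branch groups}
For $\Gamma\leq\Aut(T)$, let $\rist_\Gamma(v)$ be the group of elements of $\Gamma$ of the form $\ins_v(g)$, and let $\Rist_\Gamma(n)$ be the product of these groups over the $n$th layer. The group $\Gamma$ is a \emph{branch group} if it is transitive on every layer and every $\Rist_\Gamma(n)$ has finite index. It is \emph{layered} if $\ins_v(\gamma|_v)\in\Gamma$ for all $\gamma\in\Gamma$ and all~$v$.

For $J\leq\Aut(T)$ and $R\subseteq\rist_{\Aut(T)}(v)$ we have
\begin{equation}\label{eq:proj}
\langle J\cup R\rangle_v=\langle J_v\cup R|_v\rangle.
\end{equation}
Indeed, every element of $\langle J\cup R\rangle$ is a product of conjugates $(r^{\pm1})^j$, with $r\in R$ and $j\in J$, and of one element of~$J$. These conjugates fix the layer of $v$, and they have trivial section at $v$ unless $j$ fixes~$v$.

\subsection*{Maximal subgroups}
A subgroup $H\leq\Gamma$ is \emph{prodense} if $HN=\Gamma$ for every non-trivial normal subgroup~$N$. We need the following result, which does not require finite generation.

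\begin{theorem}[{Francoeur~\cite[Theorem~3.2]{Fra20}}]\label{thm:francoeur}
If $H$ is a proper prodense subgroup of a branch group $\Gamma$, then $H_v\neq\Gamma_v$ for every vertex~$v$.
\end{theorem}

\begin{lemma}\label{lem:max}
Let $H$ be a maximal subgroup of infinite index in a branch group $\Gamma$, and let $v$ be a vertex.
\begin{enumerate}
\item The subgroup $H$ is prodense. In particular, $H$ and $\Gamma$ induce the same permutation group on every layer, and $H_v\neq\Gamma_v$.
\item If $\gamma\in\rist_\Gamma(v)$ and $\gamma|_v\in H_v$, then $\gamma\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A non-trivial normal subgroup $N$ contains $\Rist_\Gamma(n)'$ for some $n$, see~\cite{Gri00}. So $Q=\Gamma/N$ has an abelian normal subgroup $A$ of finite index. If a maximal subgroup $M$ of $Q$ does not contain $A$, then $A/(A\cap M)$ is a simple module for the finite group $Q/A$, and hence finite. Thus all maximal subgroups of $Q$ have finite index. Therefore $N\not\leq H$, and $HN=\Gamma$. The last assertion is Theorem~\ref{thm:francoeur}.

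(ii) Otherwise $\Gamma=\langle H\cup\{\gamma\}\rangle$, and \eqref{eq:proj} gives $\Gamma_v=H_v$.
\end{proof}

\section{Germ extensions}\label{sec:germs}

A ray $\xi$ is \emph{regular} for a group $K\leq\Aut(T)$ if every element of $K$ that fixes $\xi$ is the identity on a neighbourhood of~$\xi$. In this section, $K$ is a branch group with a regular ray $\xi$. Let $u_n$ be the vertex of length $n$ on $\xi$, and let $U_n$ be its cone. Let $G$ be a group with homomorphisms $\varphi_n\colon G\to K$, for $n\in\N$, such that
\begin{itemize}
\item $\varphi_n(G)$ fixes every ray outside $U_n\smallsetminus U_{n+1}$, and
\item for every $g\neq1$ there are infinitely many $n$ with $\varphi_n(g)\neq1$.
\end{itemize}
Put $g^{(n)}=\prod_{i\geq n}\varphi_i(g)$. The maps $g\mapsto g^{(n)}$ are injective homomorphisms, and we identify $g$ with $g^{(0)}$. No non-trivial element of $G$ is the identity near~$\xi$. The \emph{germ extension} defined by these data is
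\[
\Gamma=\langle K\cup G\rangle.
\]
Note that $g\in Kg^{(n)}$ and $g^{(n)}\in\rist_\Gamma(u_n)$. Hence $\Gamma=K\Rist_\Gamma(n)$ for all $n$, and $\Gamma$ is a branch group in which $K$ is congruence-dense.

Let $\Omega$ be the $K$-orbit of $\xi$, an infinite set. For $\omega\in\Omega$ choose $t_\omega\in K$ with $\xi t_\omega=\omega$, and take $t_\xi=1$.

\begin{lemma}\label{lem:cocycle}
The group $\Gamma$ preserves $\Omega$. For $\gamma\in\Gamma$ and $\omega\in\Omega$ there is a unique $c(\gamma,\omega)\in G$ that agrees with $t_\omega\gamma t_{\omega\gamma}^{-1}$ near $\xi$, and
\begin{equation}\label{eq:cocycle}
c(\gamma\delta,\omega)=c(\gamma,\omega)\,c(\delta,\omega\gamma).
\end{equation}
Each function $c(\gamma,\cdot)$ has finite support. Conversely, every finitely supported function $f\colon\Omega\to G$ equals $c(\gamma,\cdot)$ for some $\gamma\in\Gamma$ that fixes the support of $f$ pointwise.
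\end{lemma}

\begin{proof}
Uniqueness is clear. By regularity, $c(k,\cdot)=1$ for $k\in K$. The element $g^{(n)}$ fixes $\xi$ and agrees with $g$ near $\xi$, and near any other ray it agrees with an element of~$K$. So it preserves $\Omega$, and $c(g^{(n)},\cdot)$ takes the value $g$ at $\xi$ and $1$ elsewhere. Existence and finiteness of the support pass to products, by way of~\eqref{eq:cocycle}.

Given $f$, choose $n$ so large that the cones $U_nt_\omega$, for $\omega$ in the support of $f$, are disjoint. The product of the corresponding elements $t_\omega^{-1}f(\omega)^{(n)}t_\omega$ has the required properties.
\end{proof}

From \eqref{eq:cocycle} one obtains
\begin{equation}\label{eq:conj}
c(\gamma h\gamma^{-1},\omega)=c(\gamma,\omega)\,c(h,\omega\gamma)\,c(\gamma,\omega\gamma h\gamma^{-1})^{-1}.
\end{equation}
For $L\leq G$ put
\[
\Delta(L)=\{\gamma\in\Gamma\mid c(\gamma,\omega)\in L\text{ for all }\omega\in\Omega\}.
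\]
This is a subgroup that contains $K$, and $\Delta(L)\cap G=L$.

\begin{proposition}\label{prop:delta}
\leavevmode
\begin{enumerate}
\item If $L<G$ is proper, then $\Delta(L)$ has infinite index in $\Gamma$.
\item The subgroups $\Delta(M)$ with $M\in\Max(G)$ are maximal and pairwise non-conjugate.
\item If $M$ is a normal maximal subgroup of $G$, then $\Delta(M)$ lies in a normal subgroup of prime index in $\Gamma$ that meets $G$ in~$M$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{eq:cocycle}, the function $\omega\mapsto c(\gamma,\omega)L$ depends only on the coset $\gamma\Delta(L)$. By Lemma~\ref{lem:cocycle}, infinitely many such functions occur.

(ii) Let $\gamma\notin\Delta(M)$ and $\Lambda=\langle\Delta(M)\cup\{\gamma\}\rangle$. Choose $\omega$ with $g=c(\gamma,\omega)\notin M$. The element $\delta=t_\omega\gamma t_{\omega\gamma}^{-1}\in\Lambda$ agrees with $g$ on some $U_n$. For $m\in M$ it follows that $(m^g)^{(n)}=(m^{(n)})^\delta\in\Lambda$, and so $m^g\in\Lambda$. Since $M$ is its own normaliser, $M$ and $M^g$ generate $G$. Hence $\Lambda=\Gamma$.

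Suppose that $\Delta(\tilde M)=\Delta(M)^\gamma$. Then $\gamma K\gamma^{-1}\leq\Delta(M)$. Given $\omega$, the transitivity of $K$ on $\Omega$ provides $k\in K$ such that $\omega\gamma k\gamma^{-1}$ lies outside the support of $c(\gamma,\cdot)$. Now \eqref{eq:conj} gives $c(\gamma,\omega)\in M$. Thus $\gamma\in\Delta(M)$, and $\tilde M=M$.

(iii) The group $G/M$ has prime order. Take the kernel of the epimorphism $\gamma\mapsto\prod_\omega c(\gamma,\omega)M$.
\end{proof}

The next statement recognises the subgroups $\Delta(M)$ from a single projection.

\begin{proposition}\label{prop:recognise}
Let $H$ be a maximal subgroup of infinite index in $\Gamma$ such that $K_v\leq H_v$ for some vertex $v$. Then $H$ is conjugate to $\Delta(M)$ for some $M\in\Max(G)$.
\end{proposition}

\begin{proof}
After conjugating by an element of $K$ we may assume that $v=u_n$. Consider the subgroup
\[
L=\{c(h,\xi)\mid h\in H,\ \xi h=\xi\}\leq G.
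\]

Suppose that $L=G$, and let $g\in G$. Some element of $H$ agrees with $g$ on a cone $U_m$ with $m\geq n$. By Lemma~\ref{lem:max}(ii) we get $g^{(m)}\in H$. The same lemma gives $\rist_K(u_n)\leq H$, so $\varphi_i(g)\in H$ for $i\geq n$. Hence $g^{(n)}\in H$. As $\Gamma$ is generated by $K$ and the elements $g^{(n)}$, equation~\eqref{eq:proj} yields $\Gamma_v=H_v$. This contradicts Lemma~\ref{lem:max}(i), so $L\neq G$.

For $\omega\in\Omega\cap U_n$, some $h\in H$ fixes $u_n$ and has the same section there as $t_\omega$. It satisfies $\xi h=\omega$ and $c(h,\xi)=1$. Since $H$ is transitive on the $n$th layer, it follows that $H$ is transitive on $\Omega$. We may therefore define a function $s$ from $\Omega$ to the set of right cosets of $L$ by $s(\xi h)=L\,c(h,\xi)$ for $h\in H$. By \eqref{eq:cocycle}, it is well defined and satisfies
\[
s(\omega h)=s(\omega)\,c(h,\omega)\qquad(\omega\in\Omega,\ h\in H).
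\]
We have seen that $s$ takes the value $L$ on $\Omega\cap U_n$. Finitely many $H$-translates of this set cover $\Omega$, and each $c(h,\cdot)$ has finite support. So $s(\omega)=Lf(\omega)$ for a finitely supported function $f\colon\Omega\to G$, and $f(\omega)c(h,\omega)f(\omega h)^{-1}\in L$ for all $h\in H$ and $\omega\in\Omega$.

Lemma~\ref{lem:cocycle} provides $\gamma\in\Gamma$ with $c(\gamma,\omega)=f(\omega)=f(\omega\gamma)$ for all $\omega$. By \eqref{eq:conj} we have $\gamma H\gamma^{-1}\leq\Delta(L)$, and equality holds because $H$ is maximal. Since $\Delta$ preserves strict inclusions, $L$ is maximal in $G$. It is not normal, by Proposition~\ref{prop:delta}(iii).
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We construct a germ extension in which every maximal subgroup of infinite index has a conjugate to which Proposition~\ref{prop:recognise} applies.

\subsection*{The construction}
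Fix a prime $p$, put $r=p+1$, and fix a power $q>2r^6+2$ of $p$. Let $Z=\mathbb Z/q\mathbb Z$ and
\[
D=\{0,1,r,r^2,\dots,r^6\}\subseteq Z.
\]
The integers $r^k$ and $r^k(r^j-1)$, for $k\geq0$ and $j\geq1$, are pairwise distinct. Hence the differences of ordered pairs of distinct elements of $D$ are pairwise distinct in~$Z$. Also $r$ is a unit of $Z$, and $-1,-2\notin D$.

Form the free product
\[
\Phi=\langle a\rangle\ast\langle b\rangle\ast G,
\]
where $a$ and $b$ have order $q$, and put $\Psi=\langle a,b\rangle$. Let $\alpha,\beta\colon\Phi\to Z$ be the exponent sums of $a$ and of $b$.

A \emph{datum} consists of a finite set $Y$ with a base point $y^*$, five permutations $\tau_1,\dots,\tau_5$ of order dividing $q$ that generate a transitive group $S\leq\Sym(Y)$, and a homomorphism $\pi\colon G\to S'$. For $w\in\Phi$ we define two elements of the base group of $\Phi\wr\Sym(Y)$. The element $\bar w$ has entry $w$ everywhere. The element $\dot w$ has entry $w$ at $y^*$ and trivial entries elsewhere. The datum defines a homomorphism
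\[
\psi\colon\Phi\to(\Phi\wr\Sym(Y))\wr Z
\]
as follows. It sends $a$ to the shift $x\mapsto x+1$ in the top group. It sends $b$ and $g\in G$ to the elements of the base group with coordinates
\begin{gather*}
b_0=\dot b,\qquad b_1=\bar a,\qquad b_r=\bar a^{-1},\qquad b_{r^{i+1}}=\tau_i\quad(1\leq i\leq5),\\
g_{-1}=\dot g,\qquad g_{-2}=\pi(g),
\end{gather*}
all other coordinates being trivial. In general, $w_x$ denotes the coordinate of $\psi(w)$ at $x\in Z$. Each $w\in\Phi$ thus permutes the alphabet $Z\times Y$ by an element of $S\wr Z$, and has a section $w|_z\in\Phi$ at each letter~$z$.

Now fix a sequence of data, indexed by $n\in\N$, such that for each $g\neq1$ there are infinitely many $n$ with $\pi_n(g)\neq1$. Let $T$ be the tree with alphabets $X_n=Z\times Y_n$. Iterating the maps $\psi$ gives an action $\rho\colon\Phi\to\Aut(T)$ and sections $w|_v\in\Phi$ at all vertices. It therefore also gives projections $J_v\leq\Phi$ of subgroups $J\leq\Phi$. If $\rho_n$ is the action defined by the sequence shifted by $n$, then $\rho(w)|_v=\rho_{|v|}(w|_v)$. All sections of elements of $\Psi$ lie in~$\Psi$. Put
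\[
K=\rho(\Psi)\qquad\text{and}\qquad\Gamma=\rho(\Phi).
\]

\begin{lemma}\label{lem:branch}
Let $v$ be a vertex of length $n$.
\begin{enumerate}
\item The group $\Psi$ is transitive on the $n$th layer, $\Psi_v=\Psi$ and $\Phi_v=\Phi$.
\item The group $K'$ contains $\ins_v(\rho_n(\Psi'))$. For each $x\in Z$ it also contains the copy of $S_n'$ that permutes the vertices $v(x,y)$, $y\in Y_n$, with trivial sections and is trivial elsewhere.
\item The group $K$ is a branch group.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii) it suffices to consider one datum and to argue by induction. The conjugates of $b$ by powers of $a$ generate a subgroup whose image under $\psi$ lies in the base group and projects, at the coordinate $0$, onto
\[
B=\langle\dot b,\bar a,\tau_1,\dots,\tau_5\rangle.
\]
Hence $\Psi$ is transitive on $Z\times Y$, and its projection at $(0,y^*)$ is $\Psi$. The element $g^a$ fixes $(0,y^*)$ and has section $g$ there. This proves~(i).

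For distinct $i,j\in D$, the sets $D-i$ and $D-j$ meet only in $0$. So the commutator of $b^{a^{-i}}$ and $b^{a^{-j}}$ has coordinate $[b_i,b_j]$ at $0$ and trivial coordinates elsewhere. Taking conjugates, we see that $\psi(\Psi')$ contains the direct power $(B')^Z$. The group $B'$ contains $S'$. It also contains $[\bar a,\dot b]$, which has entry $[a,b]$ at $y^*$ and trivial entries elsewhere. Conjugating by $\bar a$, $\dot b$ and $S$ gives $(\Psi')^Y\leq B'$. This proves~(ii).

Statement (iii) follows, since $\Psi/\Psi'$ is finite.
\end{proof}

\subsection*{Shortening words}
Let $\len w$ be the least $\ell$ for which $w\in\Phi$ can be written as
\[
w=s_1^{a^{n_1}}\cdots s_\ell^{a^{n_\ell}}\,a^{\alpha(w)}\qquad\text{with }s_k\in\langle b\rangle\cup G.
\]
This length is subadditive, and it is unchanged by inversion and by multiplication with powers of $a$. Fix such an expression with $\ell=\len w$. The \emph{site} of its $k$th factor is $n_k$ if $s_k\in\langle b\rangle$, and $n_k-1$ if $s_k\in G$. Let $\ell(x)$ be the number of factors with site $x\in Z$.

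We have $w_x=\prod_k(s_k)_{x-n_k}$. A factor with site $x$ contributes $\dot s_k$ to this product, and every other factor contributes an element of $\langle\bar a\rangle\times\Sym(Y)$. Consequently
\begin{equation}\label{eq:length}
\sum_{y\in Y}\len{w|_{(x,y)}}\leq\ell(x).
\end{equation}
If $\ell(x)=\ell$, then $w_x=\dot u$ for some $u\in\langle b\rangle\ast G$. Moreover,
\begin{equation}\label{eq:alpha}
\alpha(w|_{(x,y)})=\sum_{k\colon n_k+1=x}\beta(s_k)-\sum_{k\colon n_k+r=x}\beta(s_k).
\end{equation}

For a vertex $v$ whose $w$-orbit has $m$ elements, the \emph{return} of $w$ at $v$ is $w[v]=w^m|_v$. It is the product of the sections of $w$ along that orbit, and $w[vz]=w[v][z]$. Put $\mathcal N=\langle a\rangle\cup\langle b\rangle\cup G$.

\begin{lemma}\label{lem:return}
If $|v|\geq3\len w$, then $w[v]\in\mathcal N$.
\end{lemma}

\begin{proof}
Let $z=(x,y)$ be a letter. Its $w$-orbit projects onto the coset $C=x+\langle\alpha(w)\rangle$ and covers all elements of $C$ equally often. By~\eqref{eq:length},
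\[
\len{w[z]}\leq\sum_{x'\in C}\ell(x')\leq\len w.
\]
We make three observations.

First, if $\len{w[z]}=\len w$, then $\alpha(w[z])=0$. Indeed, all sites then lie in $C$. If $C=Z$, the terms of \eqref{eq:alpha} cancel when summed over the orbit. Otherwise $C$ is a coset of a subgroup of $pZ$. For $s_k\in\langle b\rangle$ it contains $n_k$, and so it contains neither $n_k+1$ nor $n_k+r$. Thus \eqref{eq:alpha} vanishes on the orbit.

Second, if $\alpha(w)=0$ and $\len{w[z]}=\len w$, then $\ell(x)=\ell$. Hence $w[z]\in\langle b\rangle\ast G$.

Third, if $w\in\langle b\rangle\ast G$, then $w_0\in\langle\dot b\rangle$, $w_{-1}\in\{\dot g\mid g\in G\}$, and all other coordinates lie in $\langle\bar a\rangle\times\Sym(Y)$. Hence $w[z]\in\mathcal N$.

So within three layers a return either becomes shorter or falls into $\mathcal N$. Elements of length $0$ lie in $\mathcal N$, and returns of elements of $\mathcal N$ lie in $\mathcal N$. The lemma follows.
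\end{proof}

\begin{lemma}\label{lem:extension}
The group $\Gamma$ is a germ extension of $K$ by $G$. If $G$ is periodic, so is $\Gamma$. If $G$ and all $S_n$ are $p$-groups, so is $\Gamma$.
\end{lemma}

\begin{proof}
Let $\xi$ be the ray with letters $(-1,y_n^*)$. If $w\in\Psi$ fixes $\xi$, then Lemma~\ref{lem:return} shows that $w|_{u_n}\in\langle a\rangle\cup\langle b\rangle$ for large $n$. So $w|_{u_{n+1}}=1$, and $\xi$ is regular for $K$. Let $\varphi_n(g)$ be the automorphism that permutes the vertices $u_n(-2,y)$ by $\pi_n(g)$, with trivial sections, and is trivial elsewhere. It lies in $K$ by Lemma~\ref{lem:branch}(ii), and $\rho(g)=\prod_n\varphi_n(g)$. This proves the first assertion.

Let $w\in\Phi$, and let $m$ be the order of the permutation it induces on the layer $3\len w$. The sections of $w^m$ on this layer are powers of returns, so they lie in $\mathcal N$. If all $S_n$ are $p$-groups, then $m$ is a power of~$p$. The remaining assertions follow.
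\end{proof}

\begin{proposition}\label{prop:key}
Let $J\leq\Phi$ satisfy $\beta(J)=Z$, and suppose that $J$ and $\Phi$ induce the same permutation group on every layer. Then some projection of $J$ contains a conjugate of $\Psi$.
\end{proposition}

\begin{proof}
Call a subgroup \emph{full} if one of its projections contains a conjugate of~$\Psi$. Fullness passes to conjugates and to overgroups. A subgroup is full as soon as one of its projections is full for the correspondingly shifted sequence of data.

Choose $w\in J$ with $\beta(w)=1$. On every layer, $\beta(w)$ is the sum of the values of $\beta$ on the sections of $w$. It is therefore the sum of the values $\beta(w[v])$, where $v$ runs through representatives of the $w$-orbits. So there is a vertex $v$ of length $3\len w$ for which $\beta(w[v])$ is a unit. By Lemma~\ref{lem:return}, $w[v]$ generates $\langle b\rangle$. Hence $b\in J_v$.

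Since $a\in\Phi_v$, the hypothesis on the layers provides $h\in J_v$ that permutes the next alphabet in the same way as $a$. Both $b$ and $b^h$ fix the letter $(1,y^*)$. Their sections there are $a$ and $b^t$, where $t=h|_{(0,y^*)}$. It thus suffices to show that
\[
P=\langle a,b^t\rangle\quad\text{is full for every }t\in\Phi.
\]
We do so by induction on $\ell=\len t$, for all sequences of data at once.

Multiplying $t$ on the right by a power of $a$ changes neither $P$ nor $\ell$, so assume that $\alpha(t)=0$. The conjugates of $b^t$ by $1$, $a^{-1}$ and $a^{-r}$ lie in $P$ and fix every letter $(0,y)$. Their coordinates at $0$ are
\[
\dot b^{\,t_0},\qquad\bar a^{\,t_1},\qquad(\bar a^{-1})^{t_r}.
\]
Put $z=(0,y^*t_0)$. Taking sections at $z$, we obtain
\begin{equation}\label{eq:three}
b^{e_0},\ a^{e_1},\ a^{e_r}\in P_z,
\end{equation}
where $e_x$ is a section of $t$ at a letter with first entry $x$. So for $x\in\{1,r\}$ the group $P_z$ contains a conjugate of $\langle a,b^{e_0e_x^{-1}}\rangle$. By~\eqref{eq:length}, applied to $t$,
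\[
\len{e_0e_x^{-1}}\leq\ell(0)+\ell(x).
\]
If the right-hand side is less than $\ell$ for one of the two values of $x$, then $P$ is full by induction.

Otherwise $\ell(0)=\ell$ and $\ell(1)=0$. Then $e_0\in\langle b\rangle\ast G$ and $e_1\in\langle a\rangle$, so $P_z$ contains $\langle a,b^{e_0}\rangle$. It remains to treat the case $t\in\langle b\rangle\ast G$. Here $t_0\in\langle\dot b\rangle$ and $t_1\in\langle\bar a\rangle$, so \eqref{eq:three} reads $b,a\in P_z$. Thus $P$ is full.
\end{proof}

\begin{proposition}\label{prop:classification}
The map $\Delta$ induces a bijection from $\Max(G)$ onto the set of conjugacy classes of maximal subgroups of infinite index in $\Gamma$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:extension} and Proposition~\ref{prop:delta}, only surjectivity remains to be shown. Let $H$ be maximal of infinite index, and put $J=\rho^{-1}(H)$. The normal subgroup $\rho(\ker\beta)$ has finite index in $\Gamma$, so Lemma~\ref{lem:max}(i) gives $\beta(J)=Z$. The same lemma gives the other hypothesis of Proposition~\ref{prop:key}. Hence $\Psi^t\leq J_v$ for some vertex $v$ and some $t\in\Phi$.

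By Lemma~\ref{lem:branch}(i), there is $w\in\Phi$ that fixes $v$ and has section $t^{-1}$ there. Then $\Psi\leq(J^w)_v$, and so $K_v\leq(H^{\rho(w)})_v$. Now apply Proposition~\ref{prop:recognise}.
\end{proof}

\subsection*{The choice of data}
To finish the proof of the Main Theorem, it remains to exhibit suitable data. Write $G\leq\prod_nQ_n$ with finite groups $Q_n$, and let $G_n$ be the image of $G$ in $Q_0\times\dots\times Q_n$. It suffices to embed each $G_n$ into the derived subgroup of an admissible group $S_n$.

In the general case, take $p=2$ and $S_n=\Sym(Y_n)$, with $Y_n$ large enough for $G_n$ to embed into $\Alt(Y_n)$. This is admissible, because $\Sym(\mathbb Z/k\mathbb Z)$ is generated by the three involutions $y\mapsto-y$, $y\mapsto1-y$ and $(0\;1)$.

For the statements (i) and (ii) we use the construction twice. In case~(i), suppose that $G$ acts faithfully on the $m$-regular tree, and let $Q_n$ be the group induced on the $n$th layer. Take $p=2$, a set $Y$ of $m+2$ points and $S=\Sym(Y)$. In case~(ii), let the $Q_n$ be $p$-groups, let $Y$ be a point and let $S=1$. In both cases, let $E$ be the group $K$ defined by the constant sequence with datum $(Y,S)$, with the trivial group in place of $G$. It acts on the $N$-regular tree, where $N=q|Y|$. By Lemma~\ref{lem:branch}(ii), $\ins_v(E')\leq E'$ for all~$v$.

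We claim that every $G_n$ embeds into $E'$. Let $A,C\leq E'$ be finite. Suppose that $C$ acts faithfully on the orbit $vC$, and that $C_v=1$. Then $\ins_v(A)$ and $C$ generate the permutational wreath product $A\wr C$ inside $E'$. In case~(i), Lemma~\ref{lem:branch}(ii) allows $C=\Alt(m+2)$ in its natural action. In case~(ii), $E$ is an infinite $p$-group by Lemma~\ref{lem:extension}, so $E'$ contains a group $C$ of order $p$, and any vertex moved by $C$ will do. Hence $E'$ contains all iterated wreath powers of $C$. In case~(ii), these contain every finite $p$-group. In case~(i), they contain the iterated wreath powers of $\Sym(m)$, since $\Sym(m)$ extends to a subgroup of $\Alt(m+2)$. The claim follows.

Choose a layer $\mathcal L$ of the $N$-regular tree, say the $k$th, on which this copy of $G_n$ acts faithfully. Let $\bar E$ be the group that $E$ induces on $\mathcal L$, and put
\[
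Y_n=Y\times\mathcal L,\qquad S_n=S\times\bar E.
\]
The group $S_n$ is transitive and generated by five elements of order dividing $q$, and $G_n\leq\bar E'\leq S_n'$. The alphabet $X_n=(Z\times Y)\times\mathcal L$ is the $(k+1)$st layer of the $N$-regular tree, and $S_n\wr Z$ acts on it by tree automorphisms. So $\Gamma$ acts on the $N$-regular tree, and the layers of $T$ are some of the layers of that tree. Transitivity on layers and the finite index of the rigid layer stabilisers are inherited by the layers in between. This proves~(i).

In case (ii), $S_n\wr Z$ is a $p$-group acting on a set of $p$-power size. It therefore lies in an iterated wreath power of the cyclic group of order $p$. The same argument makes $\Gamma$ a branch group on the $p$-regular tree. Together with Lemma~\ref{lem:extension} and Proposition~\ref{prop:classification}, this completes the proof of the Main Theorem.\qed

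\section{Groups with many maximal subgroups}

For Corollary~\ref{cor:main}(i) we need a suitable input group. We obtain it from non-trivial irreducible modules of branch $p$-groups in characteristic $p$. Such modules were found by Sidki~\cite{Sid97} for the Gupta--Sidki $3$-group, and tensor products were used to multiply them by Passman and Temple~\cite{PT96}; see also~\cite{KT18}. The proof below adapts these ideas and covers all primes.

\begin{proposition}\label{prop:pgroup}
For every prime $p$ there is a finitely generated residually finite $p$-group with $2^{\aleph_0}$ maximal subgroups.
\end{proposition}

\begin{proof}
If $p$ is odd, let $k=\F_p$ and let $E$ be the $p$-group used in case~(ii) above. If $p=2$, let $k=\F_4$ and let $E$ be the first Grigorchuk group. In both cases $E$ has a normal subgroup $N$ of finite index with $\ins_v(N)\leq N$ for all $v$; see~\cite{Gri00} for $p=2$. We first find a non-unit of $k[E]$ with non-zero augmentation.

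Let $p=2$, and let $a,b,c,d$ be the usual generators. The orbit of a ray that is not cofinal with the spine is a bi-infinite path. Each point is sent to one neighbour by $a$, and to the other neighbour by exactly two of $b,c,d$, while the third fixes it~\cite{Vor12}. Take $\zeta\in\F_4\smallsetminus\F_2$. The element $1+a+\zeta b+\zeta^2c$ has augmentation $1$. It maps each point to a linear combination in which both neighbours have non-zero coefficients. So the image of a non-zero vector of the permutation module involves at least two points, and this element is not a unit.

Let $p$ be odd, and put $A=\sum_{i<q}a^i$ and $B=\sum_{i<q}b^i$ in $k[\Psi]$. Then $B^2=0$. We construct $\Psi$-modules $V_n$ with vectors $f_n\neq0$ such that
\[
f_nA=0\qquad\text{and}\qquad f_nBA=2f_n.
\]
Let $V_0=k^Z$, with $a$ acting as the shift. Let $f_0$ be the all-ones vector and $e$ a standard basis vector. Choose a linear automorphism $\theta$ with $e\theta=f_0$ and $f_0\theta=2e$, and let $b$ act as $\theta^{-1}a\theta$. Then $f_0A=0$, $f_0B=2e$ and $f_0BA=2f_0$.

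Let $\Psi$ act on $V_{n+1}=V_n^Z$ through $\psi$. The vector $u=2f_n+f_nB$ satisfies $uA=2f_n\neq0$ and $u(B+2A)=2u$. Put $f_{n+1}=(u,\dots,u)$, so that $f_{n+1}A=0$. The coordinates of $f_{n+1}B$ at $0,1,r$ are $uB,uA,uA$, and its other coordinates vanish. Hence $f_{n+1}BA=2f_{n+1}$.

If $w\in\Psi$ is trivial in $E$, then by Lemma~\ref{lem:return} its sections on all deep layers are trivial in $\Psi$. So $w$ acts trivially on $V_n$ for large $n$, and every element of the kernel of $k[\Psi]\to k[E]$ annihilates $V_n$ for large $n$. Since $f_n(2-BA)=0$ for all $n$, the element $2-BA$ is not a unit in $k[E]$. Its augmentation is~$2$.

In both cases, then, the augmentation ideal is not the Jacobson radical, and $E$ acts non-trivially on some simple $k[E]$-module. So does $N$, because $E/N$ is a finite $p$-group. By Clifford's theorem there is a non-trivial simple $k[N]$-module $V$. Take $0\neq u\in V$. By simplicity, $u=u\nu$ for some $\nu$ in the augmentation ideal of $k[N]$.

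Inserting $N$ at infinitely many vertices with disjoint cones gives a restricted direct product of copies $N_i$ in $E$, for $i\in\N$, with corresponding elements $\nu_i$. For $I\subseteq\N$, let $R_I$ be the right ideal of $k[E]$ generated by the $1-\nu_i$ with $i\in I$ and the $\nu_i$ with $i\notin I$. Any finitely many of these generators annihilate a common non-zero vector in a tensor product of copies of $V$ and of the trivial module. The same then holds in the module induced to $E$. So $R_I$ is proper. Clearly $R_I+R_{\tilde I}=k[E]$ for $I\neq\tilde I$.

The group $k[E]\rtimes E$ is a finitely generated $p$-group. It is residually finite, as one sees by passing to the finite quotients of $E$. Its subgroups $R_I\rtimes E$ are proper, and any two of them generate it. They therefore lie in pairwise distinct maximal subgroups.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
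(i) Apply part~(ii) of the Main Theorem to the group of Proposition~\ref{prop:pgroup}. Being finitely generated, it has only countably many normal maximal subgroups.

(ii) Let $K$ be a finitely generated branch group. The rays that are not regular lie in the boundaries of the countably many closed fixed-point sets of elements of $K$. By Baire's theorem there is a regular ray. Let $v_n\neq u_{n+1}$ be a child of $u_n$. A branch group satisfies no law~\cite{Abe05}, and $K$ is virtually a direct power of $\rist_K(v_n)$. So $\rist_K(v_n)$ satisfies no law either.

Let $G$ be a free group of finite rank that maps onto a group from Proposition~\ref{prop:pgroup}. List its non-trivial elements as $g_0,g_1,\dots$, each infinitely often, and choose $\varphi_n\colon G\to\rist_K(v_n)$ with $\varphi_n(g_n)\neq1$. By Proposition~\ref{prop:delta}, the resulting germ extension has $2^{\aleph_0}$ maximal subgroups.

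Every regular tree carries a finitely generated branch group. For $m=2$ take the first Grigorchuk group. For $m\geq3$ take the group generated by a rooted $m$-cycle $a$ and $b=(b,a,1,\dots,1)$, which is branch by the argument of Lemma~\ref{lem:branch}.

(iii) The groups $\Sym(3)$ and $\Alt(4)$ and the dihedral group of order $10$ have $3$, $4$ and $5$ non-normal maximal subgroups, respectively. A maximal subgroup of a direct product of two finite soluble groups either contains a factor or is normal. So these numbers add up under direct products, and every $n\geq3$ is attained by a finite group. Apply part~(i) of the Main Theorem.
\end{proof}

The last proof refines Bondarenko's use of a dense locally finite subgroup in~\cite{Bon10}.

\begin{proof}[Proof of Theorem~\ref{thm:layered}]
Let $\Gamma$ be finitely generated, perfect, layered and branch. Then $\Gamma=\Gamma_n\wr A_n$, where $\Gamma_n$ is the group of sections on the $n$th layer and $A_n$ is the finite group of elements whose sections on that layer are trivial. Since $\Gamma$ maps onto $\Gamma_n/\Gamma_n'$, the group $\Gamma_n$ is perfect. Write $\Gamma_n=\Gamma_{n+1}\wr S$, with $S$ transitive on $X_n$. Modulo the normal closure of $S$, the copies of $\Gamma_{n+1}$ coincide and commute. The quotient is therefore abelian, and hence trivial. So the conjugates of $S$ generate $\Gamma_n$.

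For $y\in\Gamma_n$, conjugation by the diagonal element $(y,\dots,y)$ of the base group maps $A_{n+1}=S\wr A_n$ to $S^y\wr A_n$. These conjugates contain $A_n$, and together they generate~$\Gamma$. Consequently, given a conjugate $F$ of $A_n$ and a proper subgroup $M$, some conjugate of $A_{n+1}$ contains $F$ and is not contained in~$M$.

Suppose that $M_1,M_2,\dots$ lists all maximal subgroups. We obtain a chain $F_1\leq F_2\leq\cdots$ in which $F_n$ is conjugate to $A_n$ and $F_n\not\leq M_n$. Its union is locally finite, and so it is a proper subgroup. But it lies in no maximal subgroup, which is impossible in a finitely generated group. Thus $\Gamma$ has uncountably many maximal subgroups. A countable group with uncountably many maximal subgroups has $2^{\aleph_0}$ of them~\cite{Akh26}.
\end{proof}

\begin{remark}
The third question of~\cite{Pet25} asks whether every branch subgroup of infinite index in a finitely generated branch group lies in a maximal subgroup of infinite index. Take $G$ of order $2$ in the Main Theorem. Then $\Gamma$ has no maximal subgroup of infinite index, while its branch subgroup $K\leq\Delta(1)$ has infinite index. A negative answer is also implicit in the discussion of multi-GGS groups in~\cite{GP24}.
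\end{remark}

\section{Questions and directions}

For a group acting on the $m$-regular tree, part~(i) of the Main Theorem produces a regular tree of larger valency. Part~(ii) shows that the increase is unnecessary for $m=2$.

\begin{question}
If $G$ acts faithfully on the $m$-regular tree, can $\Gamma$ be chosen on the same tree?
\end{question}

No group has exactly one or exactly two non-normal maximal subgroups, since such a subgroup has at least three conjugates. Our method therefore leaves a gap in Corollary~\ref{cor:main}(iii).

\begin{question}
Is there a finitely generated branch group with exactly one, or exactly two, conjugacy classes of maximal subgroups of infinite index?
\end{question}

The proof of Theorem~\ref{thm:layered} needs the conjugates of the rooted group to generate.

\begin{question}
Does every finitely generated layered branch group have $2^{\aleph_0}$ maximal subgroups?
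\end{question}

\end{document}
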